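\documentclass[a4paper,10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mb}{\mathbf}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Fl}{\mathcal{F}l}
\newcommand{\eps}{\varepsilon}

\title[Components of Linear Degenerations of Affine Flag Varieties]{Irreducible Components of Linear Degenerations of Affine Flag Varieties}
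\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the irreducible components of every quiver Grassmannian for the equioriented cycle by a matching criterion on words. This covers the finite approximations of all linear degenerations of the affine flag variety. For the partial degenerations we find the growth of the dimension, decide when the approximations are equidimensional, and show that in most cases some component is neither normal nor Cohen--Macaulay. A different system of approximations avoids these defects.
\end{abstract}

\maketitle

%--------------------------------------------------------------
\section*{Introduction}
%--------------------------------------------------------------
The starting point of this article is a theorem of A.~P\"utz \cite[Theorem~2.8]{Pu} on the degenerate affine flag variety of type $\mathfrak{gl}_n$. Its approximation with parameter $\omega$ has pure dimension $\omega n^2$ and a cellular decomposition. The irreducible components are labelled by grand Motzkin paths, and they are normal and Cohen--Macaulay with rational singularities. Following \cite{CFFFR,FFR}, P\"utz also defines general linear degenerations, and among them the partial degenerations, which lie between the affine flag variety and the degenerate one. All their approximations are quiver Grassmannians $\Gr_{\mb e}(M)$ for the equioriented cycle. He obtains cellular decompositions for nilpotent $M$, and asks about the rest of the geometry \cite[Section~5.7]{Pu}.

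The description of the components in \cite{Pu} requires that all indecomposable summands of $M$ have the same length $\omega n$ and that $\mb e=(\omega k,\dots,\omega k)$. E.~Feigin, M.~Lanini and A.~P\"utz \cite{FLP} studied this case further and related it to local models of Shimura varieties, whose components and singularities are well understood \cite{Go,HSY}. They point out that the parametrisation of the components is unknown as soon as the divisibility conditions are dropped. A.~P\"utz and M.~Reineke desingularise the components for every nilpotent $M$. Their construction takes the list of components as its input, and they record that this list is not known \cite[Section~2.3]{PR}. Other special cases are treated in \cite{CFR17} (catenoid representations of type A) and \cite{Lo} (certain $M$ with $\mb e=(1,\dots,1)$). For arbitrary algebras, A.~Hubery \cite{Hu} showed that the isomorphism class of $U\subseteq M$ gives a component if $\Hom(U,M)\to\Hom(U,M/U)$ is onto. For the cycle this condition is not necessary.

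\subsection*{Main Results}
Theorem~\ref{thm:components} and Proposition~\ref{prop:fitting} parametrise the irreducible components of $\Gr_{\mb e}(M)$ for all $M$ and all $\mb e$, and hence those of the approximations of all linear degenerations. Whether a stratum gives a component is decided by explicit bipartite matching problems, and its dimension is given by \eqref{eq:dim}.

It is natural to ask whether the other parts of P\"utz's theorem extend to the partial degenerations. Theorem~\ref{thm:partial} shows that they do not. If $s$ of the $n$ arrows are degenerate, the dimension is $\omega\lfloor (n^2+s^2)/2\rfloor$ plus a term which is eventually constant in $\omega$. The approximations are equidimensional only for $s=0$ and $s=n$. For $15\le s\le n-15$, each of them has a component which is neither normal nor Cohen--Macaulay. These failures are caused by the truncation: every partial degeneration has another exhaustion for which all parts of P\"utz's theorem hold (Theorem~\ref{thm:balanced}).

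\subsection*{Methods and Structure}
Section~\ref{sec:rep} collects facts about representations of the cycle, and Section~\ref{sec:statements} contains the definitions and the theorems. In Section~\ref{sec:cycle} we describe closures of strata by exact sequences $0\to U\to Z\oplus U'\to Z\to 0$ and reduce to indecomposable $Z$. Both steps adapt arguments of C.~Riedtmann and G.~Zwara \cite{Ri,Zw00,Zw05} from orbit closures to quiver Grassmannians. We then compute these sequences and translate their existence into matchings. Section~\ref{sec:partial} applies the criterion to the partial degenerations. In Section~\ref{sec:sing} we construct a component with two branches through a point. The branches come from the two lines meeting four given lines in $\mathbb P^3$.

%--------------------------------------------------------------
\section{Representations of the Cycle}\label{sec:rep}
%--------------------------------------------------------------
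We work over $\C$, and all varieties carry the reduced structure. A representation of the equioriented cycle $\Delta_n$ is a finite dimensional space $M=\bigoplus_{i\in\Z_n}M^{(i)}$ with an operator $t$ such that $tM^{(i)}\subseteq M^{(i+1)}$. We put $z:=t^n$ and $[U,M]:=\dim\Hom(U,M)$.

\subsection{Segments and Words}
The \textbf{segment} $U(i;\ell)$ of length $\ell$ has a basis $\gamma,t\gamma,\dots,t^{\ell-1}\gamma$, where $t^\ell\gamma=0$ and the last vector lies over the vertex $i$. The vertices of these vectors form the \textbf{word} $(i-\ell+1,\dots,i)$. Every nilpotent representation is a direct sum of segments. We fix such a decomposition, and with it a basis. For any representation $Y$ we have
\begin{equation}\label{eq:hom}
[Y,U(i;\ell)]=\dim (Y/t^\ell Y)^{(i)},\qquad [U(i;\ell),Y]=\dim\ker\big(t^\ell\vert_{Y^{(i-\ell+1)}}\big).
\end{equation}

The basis vector $b=t^h\gamma$ has \textbf{height} $h$, \textbf{order} $o=\ell-h$ and \textbf{position} $(h,o)$. For two basis vectors over the same vertex, and likewise for their positions, we write
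\[ b\succeq b' \quad:\Longleftrightarrow\quad h\le h' \ \text{ and }\ o\ge o'. \]
In this case there is a morphism between their segments which sends $b$ to $b'$. If $b\not\succeq b'$, then $b'$ has coefficient zero in the image of $b$ under every morphism, because morphisms preserve $\im t^h$ and $\ker t^o$.

\subsection{Extensions}\label{sec:ext}
Let $Z=U(i-1;\ell)$. It has one generator and the single relation that $t^\ell$ kills this generator. Hence, functorially in $U$,
\begin{equation}\label{eq:ext}
\Ext^1(Z,U)=(U/t^\ell U)^{(i)}.
\end{equation}
The middle term $E_\xi$ of the extension given by $\xi\in U^{(i)}$ is obtained by adjoining to $U$ a generator $\gamma$ with $t^\ell\gamma=\xi$. A morphism $\phi:U\to M$ extends to $E_\xi$ if and only if the induced map $\phi_*:\Ext^1(Z,U)\to\Ext^1(Z,M)$ kills $\xi$.

A morphism is \textbf{radical} if none of its components between indecomposable summands is invertible. Radical morphisms form an ideal. A short exact sequence splits if its middle term is isomorphic to the sum of its end terms \cite[Lemma~2.2]{Zw05}.

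\subsection{Strata of Quiver Grassmannians}\label{sec:strata}
Let $M$ be nilpotent, and let $\Gr_{\mb e}(M)$ be the variety of its subrepresentations with dimension vector $\mb e$. The points isomorphic to $U$ form the \textbf{stratum} $\St_U$. It is irreducible and locally closed of dimension $[U,M]-[U,U]$ \cite[Lemma~2.4]{CFR12}. There are finitely many strata, so each irreducible component is the closure of exactly one of them.

Write $M=\bigoplus_{l=1}^m U(\sigma_l;L_l)$. For $U\subseteq M$, the socle of $t^aU$ lies in the socle of $t^aM$ for all $a$. Therefore the subrepresentations of $M$ are, up to isomorphism, the sums $U=\bigoplus_l U(\sigma_l;\ell_l)$ with $0\le \ell_l\le L_l$. From \eqref{eq:hom} we get
\begin{equation}\label{eq:dim}
\dim\St_U=\#\big\{(k,l,a) : \ell_l<a\le\min(\ell_k,L_l),\ a\equiv \ell_k-\sigma_k+\sigma_l \bmod n\big\}.
\end{equation}
Let $\mu_a$ and $\nu_a$ be the numbers of segments of length at least $a$ in $U$ and in $M$. Without the congruence, \eqref{eq:dim} would count $\sum_{a\ge1}\mu_a(\nu_a-\mu_a)$ triples. At most $\binom m2$ pairs $(k,l)$ contribute, and for each of them $a$ runs through an interval. Thus
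\begin{equation}\label{eq:est}
\dim\St_U<\frac1n\sum_{a\ge1}\mu_a(\nu_a-\mu_a)+\binom m2\qquad\text{for } m\ge 2,
\end{equation}
and
\begin{equation}\label{eq:exact}
\dim\St_U=\frac1n\sum_{a\ge1}\mu_a(\nu_a-\mu_a)\qquad\text{if $n$ divides all $\ell_l$ and $L_l$.}
\end{equation}

Let $\rho$ be an element of the path algebra. We call $U\subseteq M$ \textbf{$\rho$-pure} if $\rho U=U\cap\rho M$.

\begin{lma}\label{lma:pure}
If $U$ is $\rho$-pure, then $\dim\rho U$ is the generic rank of $\rho$ on every irreducible component of $\Gr_{\mb e}(M)$ through $U$.
\end{lma}
\begin{proof}
As a function of $U'$, the left side of $\dim\rho U'\le\dim(U'\cap\rho M)$ is lower semicontinuous and the right side is upper semicontinuous. So both are constant near $U$.
\end{proof}

We use two results of P\"utz.

\begin{thm}[{\cite[Theorem~3.13, Lemma~3.12]{Pu}}]\label{thm:puetz}
Let $M$ be nilpotent. Then $\Gr_{\mb e}(M)$ has a cellular decomposition. If all segments of $M$ have the same length, its irreducible components are normal, Cohen--Macaulay and have rational singularities.
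\end{thm}

The second assertion is stated in \cite{Pu} for special $\mb e$, but its proof applies to all $\mb e$. Indeed, $M$ is then injective over a truncated path algebra, so each stratum closure is smoothly equivalent to an open part of a nilpotent orbit closure \cite[Theorems~1.3 and~1.4]{Pu}. These orbit closures have the stated properties by \cite{Ke}.

%--------------------------------------------------------------
\section{Linear Degenerations and their Geometry}\label{sec:statements}
%--------------------------------------------------------------
Let $V$ have the basis $(v_j)_{j\in\Z}$, and let $V_k$ be the span of the $v_j$ with $j\le k$. The Sato Grassmannian $\mathrm{SGr}_0$ consists of the subspaces $W\subset V$ with $V_{-k}\subseteq W$ and $\dim W/V_{-k}=k$ for some $k>0$. For endomorphisms $f=(f_i)_{i\in\Z_n}$ of $V$, the \textbf{linear degeneration} of the affine flag variety of type $\mathfrak{gl}_n$ is
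\[ \Fl^f:=\big\{(U^{(i)})_{i\in\Z_n}\in \mathrm{SGr}_0^{\,n} : f_iU^{(i)}\subseteq U^{(i+1)}\text{ for all } i\big\}. \]
For $\omega\ge1$ we put $N:=\omega n$. The \textbf{approximation} $\Fl^f_\omega$ is defined by $V_{-N}\subseteq U^{(i)}\subseteq V_N$ for all $i$. It is a quiver Grassmannian for $\Delta_n$ with $\mb e=(N,\dots,N)$ \cite[Theorem~5.3]{Pu}.

\subsection{Parametrisation of Irreducible Components}
\begin{defi}
Let $Z=U(i-1;\ell)$ be a segment. The \textbf{$Z$-mark} of a segment is the basis vector given by the last occurrence of the letter $i$ among the first $\ell$ letters of its word. (If the word is shorter, all its letters are used. If there is no occurrence, the segment has no mark.)

Let $U$ and $M$ be nilpotent. A \textbf{$Z$-matching} is an injective map $b\mapsto b'$ from a subset of the $Z$-marks of $U$ to the $Z$-marks of $M$ with $b\succeq b'$ for all $b$ in the subset. It \textbf{covers} this subset. A mark of $U$ is \textbf{loose} if some $Z$-matching of maximal cardinality does not cover it.
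\end{defi}

\begin{thm}\label{thm:components}
Let $M$ be a nilpotent representation of $\Delta_n$, and let $U\in\Gr_{\mb e}(M)$ have the segments $U_1,\dots,U_p$. Then $\overline{\St_U}$ is an irreducible component of $\Gr_{\mb e}(M)$ if and only if the following holds for every segment $Z$.
\begin{enumerate}
\item[(a)] If $U_k\cong Z$, then some $Z$-matching covers the marks of all $U_l$ with $l\ne k$.
\item[(b)] If $k\ne l$, $U_k$ surjects onto $Z$ and $U_l$ embeds into $Z$, then at most one of $U_k$ and $U_l$ has a loose $Z$-mark.
\end{enumerate}
\end{thm}

By Section~\ref{sec:strata}, the components are thus in bijection with the isomorphism classes of sums $\bigoplus_lU(\sigma_l;\ell_l)$, with $0\le\ell_l\le L_l$ and dimension vector $\mb e$, which satisfy (a) and (b). Only quotients $Z$ of the $U_k$ have to be tested, so the conditions can be checked in time polynomial in $\dim M$.

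\begin{ex}
Let $n=2$, $M=U(0;4)\oplus U(1;2)^2$ and $\mb e=(2,2)$. There are five strata. Those of $U(0;4)$, $U(1;2)^2$ and $U(0;3)\oplus U(1;1)$ give components, of dimensions $2$, $2$ and $3$. For $U(0;2)\oplus U(1;2)$ and $Z=U(1;2)$, the mark of $U(0;2)$ has position $(1,1)$. The marks of $M$ have positions $(1,3),(0,2),(0,2)$, so (a) fails. For $U(0;1)\oplus U(1;2)\oplus U(1;1)$, condition (a) fails with $Z=U(1;1)$.
\end{ex}

\begin{ex}
Condition (b) only concerns segments of length at least $n$, and it cannot be omitted. Let $n=1$, let $M$ have Jordan type $(4,2)$ and let $U$ have type $(3,1)$. Then (a) holds. For $Z$ of length $2$, the marks of $U$ have positions $(1,2),(0,1)$ and those of $M$ have positions $(1,3),(1,1)$. Both marks of $U$ are loose, so $\overline{\St_U}$ is not a component.
\end{ex}

The restriction to nilpotent representations is removed by a standard reduction.

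\begin{prop}\label{prop:fitting}
Let $M$ be any representation of $\Delta_n$, and let $M_\zeta$ be the generalised $\zeta$-eigenspace of $z$. For $\zeta\neq0$, let $J_\zeta$ be the nilpotent representation of $\Delta_1$ given by $z-\zeta$ on $M_\zeta^{(0)}$. Then
\[ \Gr_{\mb e}(M)\cong\bigsqcup_{(k_\zeta)}\ \Gr_{\mb e-\sum k_\zeta(1,\dots,1)}(M_0)\times\prod_{\zeta\ne0}\Gr_{k_\zeta}(J_\zeta). \]
Its irreducible components are the products of the components given by Theorem~\ref{thm:components}.
\end{prop}
\begin{proof}
The projections onto the $M_\zeta$ are polynomials in $z$. So every subrepresentation is the direct sum of its projections, and their dimensions are locally constant. For $\zeta\ne0$ all arrows are invertible on $M_\zeta$. Hence a subrepresentation of $M_\zeta$ is the same as a $z$-stable subspace of $M_\zeta^{(0)}$.
\end{proof}

\subsection{Geometric Properties of the Partial Degenerations}
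For $\mb c\in\{1,2\}^{\Z_n}$, the \textbf{partial degeneration} $\Fl^{\mb c}$ is defined by $f_iv_j=v_{j-1}$, except that $f_iv_1=0$ if $c_i=2$. The constant tuples give the affine flag variety and the degenerate affine flag variety. By \cite[Theorem~5.9]{Pu},
\[ \Fl^{\mb c}_\omega\cong\Gr_{(N,\dots,N)}(M^{\mb c}_\omega),\qquad M^{\mb c}_\omega=\bigoplus_{c_i=1}U(i;2N)\oplus\bigoplus_{c_i=2}U(i;N)^2. \]
Let $r$ be the number of entries $1$ and $s$ the number of entries $2$ in $\mb c$. Then $M^{\mb c}_\omega$ has $m=r+2s=n+s$ segments.

\begin{thm}\label{thm:partial}
The approximations $\Fl^{\mb c}_\omega$ have the following properties for all $\omega\ge1$.
\begin{enumerate}
\item The dimension is $\omega\lfloor (n^2+s^2)/2\rfloor+\kappa$. Here $\kappa=0$ if $\mb c$ is constant, and $1\le\kappa<\binom{m}{2}$ otherwise. For large $\omega$, the number $\kappa$ depends only on $\mb c$.
\item The variety is equidimensional if and only if $\mb c$ is constant.
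\item If $2\le s<n$, there are at least $\omega+2$ irreducible components.
\item If $s=0$ or $r\le1$, all irreducible components are normal, Cohen--Macaulay and have rational singularities.
\item If $r\ge15$ and $s\ge15$, some irreducible component is neither normal nor Cohen--Macaulay.
\end{enumerate}
\end{thm}

\begin{rem}
The number $\kappa$ is obtained by maximising \eqref{eq:dim}, but we have no closed formula for it. We do not determine the exact border between (4) and (5).
\end{rem}

For the second exhaustion, let $F_\pm^{(i)}$ be the span of the $v_j$ with $j\le\pm c_{i+j-1}N$. We define the \textbf{balanced approximation}
\[ \mathcal B^{\mb c}_\omega:=\big\{U\in\Fl^{\mb c} : F_-^{(i)}\subseteq U^{(i)}\subseteq F_+^{(i)}\text{ for all } i\big\}. \]
These varieties exhaust $\Fl^{\mb c}$, since $\Fl^{\mb c}_\omega\subseteq\mathcal B^{\mb c}_\omega\subseteq\Fl^{\mb c}_{2\omega}$.

\begin{thm}\label{thm:balanced}
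For all $\mb c$ and $\omega$, the variety $\mathcal B^{\mb c}_\omega$ is projective of pure dimension $\omega\lfloor m^2/2\rfloor$ and has a cellular decomposition. Its irreducible components are normal, Cohen--Macaulay and have rational singularities. They are in bijection with the tuples $(k_i)\in\Z^{\Z_n}$ such that $|k_i|\le c_i$, $\sum_i k_i=0$, and $k_i\equiv c_i \bmod 2$ for all but at most one $i$.
\end{thm}

For $\mb c=(2,\dots,2)$ we have $\mathcal B^{\mb c}_\omega=\Fl^{\mb c}_{2\omega}$, and the $k_i/2$ are the steps of a grand Motzkin path.

%--------------------------------------------------------------
\section{Quiver Grassmannians for the Equioriented Cycle}\label{sec:cycle}
%--------------------------------------------------------------
In this section $M$ is an arbitrary nilpotent representation.

\subsection{Closures of Strata}
Let $U,U'\in\Gr_{\mb e}(M)$. A \textbf{witness} for the pair $(U,U')$ is an exact sequence of nilpotent representations
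\[ 0\to U\to E\xrightarrow{\ \pi\ }Z\to0\qquad\text{with } E\cong Z\oplus U', \]
together with a morphism $\psi:E\to M$ which extends the inclusion of $U$. The next lemma is an embedded version of the theorem of Riedtmann and Zwara \cite{Ri,Zw00}.

\begin{lma}\label{lma:witness}
We have $U\in\overline{\St_{U'}}$ if and only if $(U,U')$ has a witness.
\end{lma}
\begin{proof}
Given a witness, write $E=Z\oplus U'$ and put $\pi_\tau:=\pi+(\tau\,\mathrm{id}_Z,0)$. For $\tau$ in a Zariski neighbourhood of $0\in\C$, the map $\pi_\tau$ is onto and $\psi$ is injective on its kernel. So $\psi(\ker\pi_\tau)$ is a curve in $\Gr_{\mb e}(M)$ through $U$. For general $\tau$, the restriction of $\pi_\tau$ to $Z$ is invertible and $\ker\pi_\tau\cong U'$.

Conversely, let $U\in\overline{\St_{U'}}$. The injective morphisms $U'\to M$ form a variety which maps onto $\St_{U'}$. By curve selection, there is an injective $\C((\eps))$-linear morphism $\Phi:U'((\eps))\to M((\eps))$ whose image tends to $U$. This means that the lattice $\Lambda:=\Phi^{-1}(M[[\eps]])$ satisfies $\Lambda/\eps\Lambda\cong U$ via $\Phi$. After multiplying $\Phi$ by a power of $\eps$, we may assume $\Lambda\subseteq U'[[\eps]]$. Put
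\[ Z:=U'[[\eps]]/\Lambda,\qquad E:=\eps^{-1}U'[[\eps]]/\Lambda=Z\oplus\eps^{-1}U'. \]
Multiplication by $\eps$ is a surjection $E\to Z$ with kernel $\eps^{-1}\Lambda/\Lambda$. Taking the coefficient of $\eps^{-1}$ after applying $\Phi$ defines a morphism $\psi:E\to M$. It maps this kernel isomorphically onto $U$.
\end{proof}

The perturbation in the following proof is the one used in \cite[Lemma~2.5]{Zw05}.

\begin{lma}\label{lma:indec}
Let $Y$ be an irreducible component of the boundary $\partial:=\overline{\St_{U'}}\setminus\St_{U'}$. The points $U\in Y$ such that $(U,U')$ has a witness with indecomposable $Z$ are dense in $Y$.
\end{lma}
\begin{proof}
Let $\Omega\subseteq Y$ be non-empty and open. After shrinking, it is open in $\partial$. Among all witnesses for points $U\in\Omega$, choose one with $\dim Z$ minimal. We have $Z\ne0$ because $U\not\cong U'$. The map $\pi$ is radical. Otherwise it would be the direct sum of a non-zero isomorphism and a surjection $E_1\to Z_1$ with kernel $U$. By Krull--Schmidt $E_1\cong Z_1\oplus U'$, and this would be a smaller witness.

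Suppose that $Z=Z_1\oplus Z_2$ with both summands non-zero. Write $E=Z_1\oplus Z_2\oplus U'$, and let $\pi_\tau$ be $\pi$ plus $\tau$ times the projection onto $Z_2$. As before, $U_\tau:=\psi(\ker\pi_\tau)$ is a curve through $U$. For $\tau\ne0$ the component $Z_2\to Z_2$ of $\pi_\tau$ is invertible. Hence $E_\tau:=\pi_\tau^{-1}(Z_1)$ is a complement of $Z_2$ in $E$, and
\[ 0\to U_\tau\to E_\tau\to Z_1\to0 \]
is a witness for $(U_\tau,U')$. In particular $U_\tau\in\overline{\St_{U'}}$. The map $E_\tau\to Z_1$ is a restriction of the $Z_1$-component of $\pi$, so it is radical. Therefore the sequence does not split, and $U_\tau\not\cong U'$ by Section~\ref{sec:ext}. Thus the curve lies in $\partial$, and $U_\tau\in\Omega$ for general $\tau$. This contradicts the minimality of $Z$.
\end{proof}

\begin{cor}\label{cor:codim}
Let $\rho$ be a path of length at most $n$. The points $U\in\overline{\St_{U'}}$ with $\dim\rho U\le\dim\rho U'-2$ form a closed subset of codimension at least two.
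\end{cor}
\begin{proof}
By \eqref{eq:hom}, the kernel of $\rho$ at its starting vertex is $\Hom(R,-)$ for a segment $R$ of length at most $n$. Also by \eqref{eq:hom}, $[R,Z]\le1$ for every segment $Z$. So a witness with indecomposable $Z$ gives $[R,U]\le[R,U']+1$. The subset in question is closed and lies in $\partial$, and by Lemma~\ref{lma:indec} it contains no component of $\partial$.
\end{proof}

\subsection{Word Combinatorics of Extensions}
Let $Z=U(i-1;\ell)$. By \eqref{eq:ext}, the basis vectors of $U$ over $i$ of height less than $\ell$ form a basis of $\Ext^1(Z,U)$. The \textbf{support} of an element is the set of basis vectors which occur in it.

Let $\xi\ne0$ be such an element, and let $(h_1,o_1),\dots,(h_d,o_d)$ be the $\succeq$-maximal positions in its support. We order them so that
\[ \ell>h_1>\dots>h_d\qquad\text{and}\qquad o_1>\dots>o_d>0. \]
For each $j$ choose one vector $b_j$ of the support with position $(h_j,o_j)$. The segments which contain the $b_j$ are called \textbf{leading}. Their lengths $h_j+o_j$ are pairwise different.

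\begin{lma}\label{lma:middle}
The segment $Z$ is isomorphic to a direct summand of $E_\xi$ if and only if one of the following holds.
\begin{enumerate}
\item[($\alpha$)] Some segment of $U$ which is not leading is isomorphic to $Z$.
\item[($\beta$)] We have $(h_j,o_{j+1})=(\ell-cn,cn)$ for some $1\le j<d$ and some $c\ge1$.
\end{enumerate}
\end{lma}
\begin{proof}
Distribute the terms of $\xi$ into sums $\xi_1,\dots,\xi_d$ such that $\xi_j$ involves $b_j$ and only vectors $b\preceq b_j$. There is an endomorphism of $U$ which sends each $b_j$ to $\xi_j$ and is the identity on the segments which are not leading. The leading segments are pairwise non-isomorphic, so modulo the radical it is triangular with non-zero diagonal. Hence it is an automorphism, and we may assume $\xi=b_1+\dots+b_d$.

Write $b_j=t^{h_j}\gamma_j$, where $\gamma_j$ generates the $j$-th leading segment. Put $h_0:=\ell$ and $o_{d+1}:=0$, and let $\gamma\in E_\xi$ be the generator with $t^\ell\gamma=\xi$. The elements
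\[ \gamma_j':=t^{\ell-h_j}\gamma-\sum_{1\le a\le j}t^{h_a-h_j}\gamma_a\qquad(0\le j\le d) \]
generate the same subrepresentation as $\gamma,\gamma_1,\dots,\gamma_d$. It has dimension $\sum_{j=0}^d(h_j+o_{j+1})$. Moreover $t^{h_j}\gamma'_j=b_{j+1}+\dots+b_d$ is killed by $t^{o_{j+1}}$. By comparing dimensions, the $\gamma'_j$ generate segments of lengths $h_j+o_{j+1}$ whose sum is direct. Thus $E_\xi$ is the direct sum of the segments of $U$ which are not leading and of
\[ U(i-1+o_{j+1};\,h_j+o_{j+1})\qquad(0\le j\le d). \]
For $j=0$ this segment is longer than $Z$, and for $j=d$ it is shorter. For the other $j$, it is isomorphic to $Z$ exactly in case ($\beta$).
\end{proof}

On $\Ext^1(Z,U)$ the operator $z$ kills the marks and sends the other basis vectors injectively to basis vectors. So the $Z$-marks form a basis of its kernel. The same is true for $M$. Therefore every $\phi\in\Hom(U,M)$ induces a matrix $A_Z(\phi)$, the restriction of $\phi_*$, whose columns are indexed by the marks of $U$ and whose rows are indexed by the marks of $M$.

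\begin{lma}\label{lma:generic}
For $\phi$ in a dense open subset of $\Hom(U,M)$, the following holds for all segments $Z$. A set of columns of $A_Z(\phi)$ is linearly independent if and only if it is covered by a $Z$-matching. A mark of $U$ is loose if and only if it lies in the support of some element of $\ker A_Z(\phi)$.
\end{lma}
\begin{proof}
The entry in column $b$ and row $b'$ is a linear form in $\phi$, which is non-zero exactly if $b\succeq b'$. It depends only on the component of $\phi$ between the segments of $b$ and $b'$. Each segment has at most one mark, so the non-zero entries are independent variables. By expanding determinants, the generic rank of a set of columns is the largest number of them covered by a matching (cf.\ \cite{Ed}). A column occurs in a linear relation if and only if deleting it does not lower the rank, which gives the second claim. Finally, the marks do not depend on $\ell$ for large $\ell$, so only finitely many open conditions are imposed on $\phi$.
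\end{proof}

\begin{prop}\label{prop:translate}
Let $\phi$ be as in Lemma~\ref{lma:generic} and let $Z$ be a segment. Then one of the conditions \textup{(a)} and \textup{(b)} of Theorem~\ref{thm:components} fails for $Z$ if and only if there is a non-zero $\xi\in\Ext^1(Z,U)$ such that $\phi_*\xi=0$ and $Z$ is isomorphic to a direct summand of $E_\xi$.
\end{prop}
\begin{proof}
The position $(h,o)$ of a mark satisfies $h\ge\ell-n$ or $o\le n$. The segment of this mark surjects onto $Z$ if and only if $h=\ell-n$ and $o\ge n$. It embeds into $Z$ if and only if $h\le\ell-n$ and $o=n$.

Suppose that (a) fails for $U_k\cong Z$. Then some non-zero $\xi\in\ker A_Z(\phi)$ has no support in $U_k$, and ($\alpha$) holds.

Suppose that (b) fails for $k,l$. The support of a general $\xi\in\ker A_Z(\phi)$ contains the marks of $U_k$ and $U_l$. They have positions $(\ell-n,o)$ and $(h,n)$ with $o\ge n$ and $h\le\ell-n$. If both segments are isomorphic to $Z$, at most one of them is leading. If exactly one is isomorphic to $Z$, its mark has the position $(\ell-n,n)$. This position is not maximal, so that segment is not leading. In both cases ($\alpha$) holds. Otherwise $o>n$ and $h<\ell-n$. No mark has both height less than $\ell-n$ and order greater than $n$. So there are maximal positions $(\ell-n,o')$ with $o'>n$ and $(h',n)$ with $h'<\ell-n$, and they are consecutive. Thus ($\beta$) holds with $c=1$.

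Now assume (a) and (b) for $Z$, and let $\xi\ne0$ satisfy $\phi_*\xi=0$. Note that $\phi_*$ also kills every $z^c\xi$. We have to exclude ($\alpha$) and ($\beta$).

If ($\beta$) holds, every vector in the support of $\xi$ has height at least $h_j=\ell-cn$ or order at most $o_{j+1}=cn$. Hence $z^c\xi=0$ and $z^{c-1}\xi\in\ker A_Z(\phi)$. So $z^{c-1}b_j$ and $z^{c-1}b_{j+1}$ are loose marks. The first has height $\ell-n$ and order greater than $n$. The second has order $n$ and height less than $\ell-n$. This contradicts (b).

If ($\alpha$) holds, let $U_k\cong Z$ be a segment which is not leading. Let $c\ge0$ be maximal with $\eta:=z^c\xi\ne0$. Then $\eta\in\ker A_Z(\phi)$. By (a), the segment $U_k$ has a mark and it lies in the support of $\eta$. This mark has position $(\ell-n,n)$, and it equals $z^cb$ for some $b$ in the support of $\xi$. Choose $j$ with $b_j\succeq b$. Then $z^cb_j$ is non-zero in $\Ext^1(Z,U)$ and $z^cb_j\succeq z^cb$. It lies in the support of $\eta$, so it is a loose mark with $h\le\ell-n$ and $o\ge n$. As it is a mark, one of these is an equality. Hence its segment surjects onto $Z$ or embeds into $Z$. This segment is leading, so it differs from $U_k$. Together with $U_k$ it contradicts (b).
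\end{proof}

\subsection{Proof of Theorem~\ref{thm:components}}
The images of the injective morphisms $\phi$ as in Lemma~\ref{lma:generic} contain a dense open subset $\Omega$ of $\St_U$.

Suppose that (a) or (b) fails for some $Z$. By Proposition~\ref{prop:translate} and Section~\ref{sec:ext}, every point of $\Omega$ has a witness which does not split. The corresponding $U'$ is therefore not isomorphic to $U$, and the first part of the proof of Lemma~\ref{lma:witness} shows that $U'$ embeds into $M$ and that the point lies in $\overline{\St_{U'}}$. There are finitely many strata, so $\St_U$ lies in the closure of another stratum. Hence $\overline{\St_U}$ is not a component.

Conversely, suppose that $\overline{\St_U}$ is not a component. Among all $U'\not\cong U$ with $\St_U\subseteq\overline{\St_{U'}}$, choose one with $[U',U']$ maximal. Let $Y$ be a component of $\overline{\St_{U'}}\setminus\St_{U'}$ which contains $\St_U$. A dense open part of $Y$ lies in one stratum $\St_{U''}$, so that $\St_U\subseteq Y\subseteq\overline{\St_{U''}}$. The representation $U''$ is a proper degeneration of $U'$, and hence $[U'',U'']>[U',U']$. By maximality $U''\cong U$, that is, $Y=\overline{\St_U}$. By Lemma~\ref{lma:indec}, some point of $\Omega$ has a witness in which $Z$ is a segment. It does not split, since $U\not\cong U'$. By Proposition~\ref{prop:translate}, (a) or (b) fails for $Z$. \qed

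\subsection{Two Special Cases}
If $U$ is a direct summand of $M$, we can match every mark with itself, and no mark is loose. So $\overline{\St_U}$ is a component, in agreement with \cite{Hu}. The second case contains \cite[Lemma~3.10]{Pu}. It is also the case which occurs for local models, compare \cite{Go}.

\begin{cor}\label{cor:equal}
Suppose that all segments of $M$ have the same length $L$, that $n$ divides $L$, and that $\mb e$ is constant. Then $\Gr_{\mb e}(M)$ is equidimensional. Its components are the $\overline{\St_U}$ such that $U$ has at most one segment of length less than $L$.
\end{cor}
\begin{proof}
Let $\overline{\St_U}$ be a component, and call $U_k=U(\sigma_k;\ell_k)$ short if $\ell_k<L$. The $U_k$-marks of $M$ have order greater than $L-\ell_k$. So (a) implies:
\begin{itemize}
\item[($*$)] for $k\ne l$, the segment $U_l$ has no basis vector over $\sigma_k+1$ of height less than $\ell_k$ and order at most $L-\ell_k$.
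\end{itemize}
Suppose that $U_k$ and $U_l$ are short, $k\ne l$, and $U_l$ starts at $\sigma_k+1$. If $\ell_k+\ell_l\le L$, the generator of $U_l$ violates ($*$). Otherwise the vector of order $L-\ell_l$ in $U_k$ violates ($*$) with $k$ and $l$ exchanged. Since $\mb e$ is constant, equally many short segments end at $i$ and start at $i+1$. So each short $U_l$ starts at $\sigma_l+1$, which means that $n$ divides $\ell_l$. If there were two short segments with $\ell_k\ge\ell_l$, the last vector of $U_l$ over $\sigma_k+1$ would have order at most $n\le L-\ell_k$, against ($*$).

Thus every component is of the stated form. For all $U$ of this form the lengths of the segments are the same, and they are divisible by $n$. By \eqref{eq:exact} their strata have the same dimension, so all of them give components.
\end{proof}

%--------------------------------------------------------------
\section{Dimension and Components of the Partial Degenerations}\label{sec:partial}
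%--------------------------------------------------------------
\subsection{Proof of Theorem~\ref{thm:partial}, Parts (1)--(4)}
Let $M=M^{\mb c}_\omega$. Then $\nu_a=m$ for $a\le N$ and $\nu_a=r$ for $N<a\le2N$. Put
\[ D:=\lfloor m^2/4\rfloor+\lfloor r^2/4\rfloor=\lfloor(n^2+s^2)/2\rfloor. \]
If $\mb c$ is constant, Corollary~\ref{cor:equal} and \eqref{eq:exact} show that $\Fl_\omega^{\mb c}$ has pure dimension $\omega D$, and Theorem~\ref{thm:puetz} gives (4). From now on let $0<s<n$. The bound $\kappa<\binom m2$ follows from \eqref{eq:est}.

\smallskip\noindent\emph{The lower bound and part (2).}
Let $p:=\lceil r/2\rceil$, so that $n-2p\in\{s-1,s\}$. If $U$ consists of $p$ segments of length $2N$ and $n-2p$ segments of length $N$, then $\mu_a=\lfloor m/2\rfloor$ for $a\le N$ and $\mu_a=p$ for $N<a\le 2N$. Hence $\dim\St_U=\omega D$ by \eqref{eq:exact}. Some direct summand of $M$ has this form, so there is a component of dimension $\omega D$. It remains to find a larger stratum.

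Choose $j$ with $c_j=1$ and $c_{j+1}=2$, and let $P:=U(j;2N)$. There is a subrepresentation $P\oplus R$ of the above form such that no segment of $R$ ends at $j$ or $j+1$. Indeed, $R$ needs $n-p-1\le m-3$ segments, of which $p-1\le r-1$ have length $2N$. Put
\[ P^\sharp:=U(j;2N-1)\oplus U(j+1;1). \]
Then $P^\sharp\oplus R$ embeds into $M$, and $P^\sharp$ has the dimension vector of $P$. The rank of $t^N$ on $P^\sharp$ is one less than on $P$ at the vertex $j+1$, and it is the same at all other vertices. Now \eqref{eq:hom} gives
\begin{align*}
[P^\sharp,M]&=[P,M]+2, & [P^\sharp,R]&=[P,R],\\
[P^\sharp,P^\sharp]&=2\omega+1=[P,P]+1, & [R,P^\sharp]&=[R,P].
\end{align*}
So the stratum of $P^\sharp\oplus R$ has dimension $\omega D+1$.

\smallskip\noindent\emph{Stabilisation of $\kappa$.}
Let $\St_U$ have maximal dimension. Put $\delta_a:=2\mu_a-\nu_a$ for $1\le a\le2N$, and call $a$ good if $|\delta_a|\le1$. This means that $\mu_a(\nu_a-\mu_a)=\lfloor\nu_a^2/4\rfloor$. Since $\dim\St_U\ge\omega D$, the estimate \eqref{eq:est} shows that fewer than $n\binom m2$ indices are not good. Moreover $\sum_a\delta_a=0$ and $|\delta_a|\le m$.

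For large $\omega$ there are thus good indices $a\le N<a'$ with $\delta_a+\delta_{a'}=0$. For even $r$ this is clear. For odd $r$, all good indices would otherwise have the same value $\delta_a=\pm1$, and the sum could not vanish. We get $\mu_a+\mu_{a'}=n$.

In both $U$ and $M$, replace each $U(\sigma;\ell)$ by $U(\sigma;\ell+gn)$, where $g$ is the number of elements of $\{a,a'\}$ which are at most $\ell$. This turns $M$ into $M^{\mb c}_{\omega+1}$ and raises each entry of $\mb e$ by $n$. In \eqref{eq:dim} the congruences are unchanged. Each interval is translated by a multiple of $n$, and it becomes longer by $n$ for each of $a,a'$ which it contains. So the dimension grows by
\[ \mu_a(\nu_a-\mu_a)+\mu_{a'}(\nu_{a'}-\mu_{a'})=D. \]
Hence $\kappa$ is eventually non-decreasing in $\omega$. As it is bounded, it is eventually constant.

\smallskip\noindent\emph{Part (3).}
For $s\ge2$ we have $n-2p\le2s-2$, so we can take for $R$ a sum of segments of $M$. Let $\gamma$ generate $P$, and let $g,g'$ generate the two segments $U(j+1;N)$ of $M$. For $a\in\{1,n+1,\dots,N-n+1\}$, let $U$ be generated by $R$, $t^a\gamma+g$ and $t^{N-a}g'$. Then $U\cong R\oplus t^aP\oplus P/t^aP$ is a point of $\Fl^{\mb c}_\omega$. It is $t^N$-pure, since $t^NM$ has no components in the segments of length $N$. We have $\dim t^NU=pN-a$. The direct summands $R\oplus P$ and $R\oplus U(j+1;N)^2$ are $t^N$-pure as well, with ranks $pN$ and $pN-N$. By Lemma~\ref{lma:pure}, no two of these $\omega+2$ points lie on a common component.

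\smallskip\noindent\emph{Part (4).}
Let $r=1$ and $x:=t^N$. Then $xM$ is a single segment, so it has finitely many subrepresentations $A$. Every $U$ satisfies $A\subseteq U\subseteq x^{-1}A$ for $A=xU$. Thus $\Fl^{\mb c}_\omega$ is a finite union of closed subvarieties which are quiver Grassmannians of the representations $x^{-1}A/A$. All segments of $x^{-1}A/A$ have length $N$, and Theorem~\ref{thm:puetz} applies. \qed

\subsection{Proof of Theorem~\ref{thm:balanced}}
The maps $f_i$ preserve the residue of $i+j-1$, where $j$ is the index of a basis vector over the vertex $i$. So $F_-$ and $F_+$ are stable under $f$. Consider the basis vectors of $F_+/F_-$ with residue $k$. If $c_k=1$, they form one segment, with $-N<j\le N$. If $c_k=2$, they form two segments, with $-2N<j\le0$ and $0<j\le2N$. Also $\dim V_0/F_-^{(i)}=\omega m$. Therefore
\[ \mathcal B^{\mb c}_\omega\cong\Gr_{(\omega m,\dots,\omega m)}\Big(\bigoplus_{k\in\Z_n}U(k;2N)^{c_k}\Big). \]
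Theorem~\ref{thm:puetz} gives the cells and the statement on singularities. By Corollary~\ref{cor:equal}, the components correspond to the $U$ which have $\lfloor m/2\rfloor$ segments of length $2N$ and, for odd $m$, one segment of length $N$. By \eqref{eq:exact} their dimension is $2\omega\lfloor m^2/4\rfloor=\omega\lfloor m^2/2\rfloor$. We obtain the stated bijection by writing the total length of the segments of $U$ which end at $i$ as $(c_i+k_i)N$. \qed

%--------------------------------------------------------------
\section{Singularities of the Partial Degenerations}\label{sec:sing}
%--------------------------------------------------------------
In this section $r,s\ge15$ and $M=M^{\mb c}_\omega$.

\subsection{A Family of Subrepresentations}
Cut the cycle into two arcs, each with at least seven entries $2$. One of the arcs has at least eight entries $1$. So after a rotation there are integers
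\[ p_4<p_3<p_2<p_1<0<u_1<u_2<q_1<q_1'<\dots<q_4<q_4'<p_4+n \]
such that $\mb c$ has the entry $2$ at $0$, the $p_k$ and the $u_k$, and the entry $1$ at the $q_k$ and $q_k'$. Write $M=M'\oplus M''$, where $M'$ consists of the segments which end at these fifteen vertices. Then $M''$ has dimension $2(n-15)N$ and contains segments of length $N$. Since $n\ge20$, it has a direct summand $U''$ of dimension $(n-10)N$, which we fix.

We lift the grading of $M'$ to $\Z$, with $t$ of degree one. We give each segment a name and let it live in the following degrees:
\[
\begin{array}{c|c|c|c|c}
g_0,\ g_0' & g_k,\ g_k' & w_k & y_k & y_k'\\ \hline
(-N,0] & (p_k,p_k+N] & (u_k-N,u_k] & (q_k-2N,q_k] & (q_k'-2N,q_k']
\end{array}
\]
Here $k\in\{1,2\}$ for $w_k$, and $1\le k\le4$ otherwise. The part $M'[d]$ of degree $d$ has as a basis the names which live in degree $d$. The operator $t$ keeps a name as long as it lives and then kills it. Define
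\[ G_k:=\langle g_k,g_k'\rangle,\quad H:=\langle w_1,w_2\rangle,\quad L_k:=\langle y_k,y_k'\rangle,\quad L:=L_1\oplus\dots\oplus L_4. \]

Let $\mathcal P$ be the variety of tuples $(\lambda,\iota,\theta,\eps)$ of the following kind. The $\lambda_k$ are non-zero linear forms on the $L_k$, extended by zero to $L$. The linear map $\iota:G_0\to L$ is injective with $\lambda_k\iota=0$ for all $k$. The linear map $\theta:L\to H$ satisfies $\theta\iota=0$, and $\eps\in\C$. Choosing the data in this order shows that $\mathcal P$ is irreducible. To such a tuple we attach the subrepresentation $U\subseteq M$ generated by $U''$ and by
\begin{enumerate}
\item[(i)] $g_k$ in degree $q_k+1$ and $g_k'$ in degree $q_k'+1$, for $1\le k\le 4$;
\item[(ii)] $y+\theta y+\eps\lambda_k(y)g_k$ in degree $p_k+1$, for $y\in L_k$ and $1\le k\le4$;
\item[(iii)] $g+\eps\iota g$ in degree $1-N$, for $g\in G_0$.
\end{enumerate}

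The vectors (i) generate segments in the degrees $(q_k,p_k+N]$ and $(q_k',p_k+N]$. Modulo these, the vectors (ii) generate segments in the degrees $(p_k,q_k]$ and $(p_k,q_k']$. In degree $1$ the vectors (iii) become $\eps\iota g$. This lies in the span of the images of (ii), because $\theta\iota=0$ and $\lambda_k\iota=0$. So modulo (i) and (ii), they generate two segments in the degrees $(-N,0]$. The resulting vectors are linearly independent, as one sees from their components in $G_0$, in $L$ and in the $G_k$, in this order.

Together these segments contribute $10\omega$ to the dimension at each vertex, and $U''$ contributes $(n-10)\omega$. We obtain a morphism $\mathcal P\to\Fl^{\mb c}_\omega$. Let $X$ be an irreducible component of $\Fl^{\mb c}_\omega$ which contains its image.

\subsection{Ranks of Paths}
Let $\rho_0$ be the path of length $N$ which ends at the vertex $1$. For $k\le l$, let $\rho_{kl}$ be the path of length $q_k-p_l<n$ from $p_l$ to $q_k$. For $U$ in the above family, we compare $\rho U$ with $U\cap\rho M$.

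They agree on $M''$. On $M'$, the image of $\rho_0$ lies in $L$, which does not live in degrees greater than $q_4'$. In these degrees $U$ equals $M'$. In degrees at most $p_4$, the projection to the segments $g_0,g_0'$ restricts to an isomorphism on $U$. Hence the two spaces agree, and have a dimension which is constant on $\mathcal P$, in all degrees except $1$ for $\rho_0$ and $q_k$ for $\rho_{kl}$.

For the remaining degrees put $\Gamma_j:=\{y+\eps\lambda_j(y)g_j : y\in L_j\}$, and let $\pr_{kl}$ be the projection from $L$ to $L_k\oplus\dots\oplus L_l$. With $j$ ranging over $1,\dots,4$, we have
\begin{align*}
U[1]&=\Big\{y+\theta y+\eps\sum_j\lambda_j(y)g_j : y\in L\Big\}, & (\rho_0M')[1]&=L,\\
U[q_k]&=\bigoplus_{j<k}G_j\oplus\bigoplus_{j\ge k}\Gamma_j, & (\rho_{kl}M')[q_k]&=\bigoplus_{j\ge k}L_j\oplus\bigoplus_{j>l}G_j.
\end{align*}
So in degree $1$ we get
\begin{equation}\label{eq:rho0}
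\rho_0U=\eps\im\iota,\qquad U\cap\rho_0M=\ker\theta\cap\bigcap_j\ker(\eps\lambda_j),
\end{equation}
and in degree $q_k$ we get
\begin{equation}\label{eq:rhokl}
\begin{aligned}
\rho_{kl}U&=\eps\,\pr_{kl}(\im\iota)\oplus\bigoplus_{j>l}\Gamma_j,\\
U\cap\rho_{kl}M&=\bigoplus_{k\le j\le l}\ker(\eps\lambda_j\vert_{L_j})\oplus\bigoplus_{j>l}\Gamma_j.
\end{aligned}
\end{equation}

Now identify each $L_k$ with $\C^2=\langle e_1,e_2\rangle$ and let $J:=\mathrm{diag}(2,3)$. We fix a map $\theta$ with kernel
\[ K:=\{(v,\,v',\,v-v',\,v-Jv') : v,v'\in\C^2\}. \]
For $a=1,2$, let $T_a\subset K$ be the plane given by $v,v'\in\C e_a$.

\begin{lma}\label{lma:four}
The only planes $T\subset K$ whose four projections to the $L_k$ have dimension at most one are $T_1$ and $T_2$.
\end{lma}
\begin{proof}
By the first two conditions, $T$ is given by $v\in\Lambda$ and $v'\in\Lambda'$ for two lines $\Lambda,\Lambda'$. The third condition gives $\Lambda=\Lambda'$, and the fourth gives $J\Lambda=\Lambda$.
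\end{proof}

For $a=1,2$, choose $\iota$ with image $T_a$, and choose each $\lambda_k$ with kernel $\C e_a$ in $L_k$. This defines a curve $U_{a,\eps}$ in $X$. Both curves pass through the same point $U_0$ at $\eps=0$. By \eqref{eq:rho0} and \eqref{eq:rhokl},
\begin{equation}\label{eq:defect}
(U_0\cap\rho_0M)/\rho_0U_0=K,\qquad (U_0\cap\rho_{kl}M)/\rho_{kl}U_0=L_k\oplus\dots\oplus L_l,
\end{equation}
and $t^{q_k-1}$ induces $\pr_{kl}$ between these spaces.

Let $\mathcal R:=\{\rho_0,\rho_{11},\rho_{22},\rho_{33},\rho_{44},\rho_{12}\}$. We have $K\cap(\C e_a)^4=T_a$, $\pr_{kk}T_a=\C e_a$ and $\pr_{12}T_a=(\C e_a)^2$. Hence for $\eps\ne0$ the point $U_{a,\eps}$ is $\rho$-pure for all $\rho\in\mathcal R$. By Lemma~\ref{lma:pure}, the generic ranks of these paths on $X$ are attained at $U_{a,\eps}$. They are
\begin{equation}\label{eq:ranks}
\dim\rho_0U_0+2\quad\text{for }\rho_0,\qquad\dim\rho_{kl}U_0+l-k+1\quad\text{for }\rho_{kl}\in\mathcal R.
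\end{equation}

\subsection{Proof of Theorem~\ref{thm:partial}, Part (5)}
On the open subset of $X$ where the paths in $\mathcal R$ have their generic ranks, the assignment $U\mapsto(\rho U)_{\rho\in\mathcal R}$ is a morphism to a product of Grassmannians. Let $\widetilde X$ be the closure of its graph. The projection $\widetilde X\to X$ is projective and birational. Every point $(U,W_0,(W_{kl}))$ of $\widetilde X$ satisfies the closed conditions
\[ \rho_0U\subseteq W_0\subseteq U\cap\rho_0M,\qquad \rho_{kl}U\subseteq W_{kl}\subseteq U\cap\rho_{kl}M,\qquad t^{q_k-1}W_0\subseteq W_{kl}. \]
The last one holds because the path $t^{q_k-1}\rho_0$ ends with $\rho_{kl}$.

Consider a point of $\widetilde X$ over $U_0$. By \eqref{eq:defect} and \eqref{eq:ranks}, $T:=W_0/\rho_0U_0$ is a plane in $K$, and $W_{kl}/\rho_{kl}U_0$ is a space of dimension $l-k+1$ which contains $\pr_{kl}T$. By Lemma~\ref{lma:four}, $T=T_a$ for some $a$. Then $W_{kl}/\rho_{kl}U_0=\pr_{kl}T_a$ for reasons of dimension. Both values of $a$ occur, as the limits along the curves $U_{a,\eps}$. So the fibre over $U_0$ consists of exactly two points. By Zariski's main theorem, $X$ is not normal at $U_0$.

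Let $\widehat X$ be the spectrum of the completed local ring of $X$ at $U_0$. The map $\widetilde X\to X$ is finite near $U_0$. So its base change to $\widehat X$ is the disjoint union of two local schemes $\widetilde X_1$ and $\widetilde X_2$, one for each point of the fibre. Their images $X_1$ and $X_2$ are closed, have dimension $\dim X$, and cover $\widehat X$.

The local scheme $\widetilde X_1\times_{\widehat X}\widetilde X_2$ carries two families of spaces $W_{12}$, and both contain $\rho_{12}U$. At the closed point they intersect in $\rho_{12}U_0$, because $\pr_{12}T_1\cap\pr_{12}T_2=0$. By semicontinuity, $\dim\rho_{12}U\le\dim\rho_{12}U_0$ at every point of $X_1\cap X_2$. By \eqref{eq:ranks} this is two less than the generic rank. Since $X$ is the closure of a stratum, Corollary~\ref{cor:codim} shows that $X_1\cap X_2$ has codimension at least two in $\widehat X$. Its complement is disconnected. By Hartshorne's connectedness theorem \cite{Ha}, the spectrum of a Cohen--Macaulay local ring cannot be disconnected by removing a closed subset of codimension at least two. Hence $X$ is not Cohen--Macaulay at $U_0$. \qed

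%--------------------------------------------------------------
\end{document}
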